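\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Deficiency indices over Hardy fields]{Deficiency indices over Hardy fields:\\ the range problem, trees of exponents\\ and essential spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric ordinary differential expression of order $n$ on the half-line has two deficiency indices $n_+,n_-$, which may differ if the coefficients are complex. It is an old problem to decide which pairs occur, and the deficiency index conjecture predicts that the classical constraints are the only ones. We solve this problem for polynomial coefficients, and more generally for coefficients in an arbitrary Hardy field. In this class the prediction fails in every order $n\ge 5$. We obtain: 1) the new inequality $|n_+-n_-|\le n-\max(n_+,n_-)$ for $n\ge2$, together with polynomial examples of all the remaining pairs, 2) a formula for $n_\pm$ in terms of the tree formed by the logarithmic derivatives of the solutions, and 3) a description of the essential spectrum, which shows that its complement in $\R$ is always an interval.
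\end{abstract}

\maketitle

\section{Introduction}

Whether a symmetric differential expression can be made into a self-adjoint operator, and how many boundary conditions this takes, is decided by two integers. Write $D=-i\,d/dx$ and consider an expression
$$M=p_nD^n+\cdots+p_1D+p_0$$
on $[0,\infty)$, with smooth complex coefficients and $p_n$ nowhere zero. It is \emph{symmetric} if it equals its formal adjoint $M^+=\sum D^m\bar p_m$. Its \emph{deficiency indices} are then
$$n_\pm=\dim\{y\in L^2[0,\infty) : My=\pm iy\},$$
and self-adjoint realisations exist exactly when $n_+=n_-$.

\tableofcontents

The simplest case is that of a real expression of order two, where Weyl's alternative \cite{Wey} says that the indices are $(1,1)$ or $(2,2)$. For real expressions of order $2m$ the two indices are still equal, and Glazman \cite{Gla} showed that they take every value from $m$ to $2m$. See \cite{Dev} for a survey of the real theory.

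With complex coefficients there is more freedom. For $n\ge2$ the classical constraints (see \cite{Eve,KRB,EM}) are
\begin{equation}\label{eq:classical}
\lfloor n/2\rfloor\le n_\pm\le n,\qquad n_++n_-\ge n,\qquad n_+=n\iff n_-=n.
\end{equation}
In 1966 McLeod \cite{McL} found a fourth order expression whose indices are $2$ and $3$. Kogan and Rofe-Beketov \cite{KRB} then realised the pairs in \eqref{eq:classical} with $|n_+-n_-|\le1$. Gilbert computed the indices of third order expressions with polynomial coefficients \cite{Gil77}, and proved that $|n_+-n_-|$ can be arbitrarily large if the order is large enough \cite{Gil78}. The \emph{range problem} asks for the exact set of pairs that occur in each order. The deficiency index conjecture (see \cite{EM,WZ}) is that it is the whole set \eqref{eq:classical}.

The examples just mentioned come from the asymptotic integration of equations whose coefficients grow in a regular way (cf.\ \cite{Eas}). The natural general setting for such coefficients is that of a \emph{Hardy field}: a field of germs at $+\infty$ of real functions that is closed under differentiation. We will say that $M$ has \emph{Hardy coefficients} if the germs of the real and imaginary parts of all the $p_m$ lie in one Hardy field. This covers polynomial, rational and algebraic coefficients, sums of real powers of $x$, and all coefficients whose real and imaginary parts are built from $x$ by real algebraic operations, $\exp$ and $\log$. No relation between the sizes of the coefficients is assumed, and the solutions are free to oscillate. To our knowledge the range problem was open in each order $n\ge5$ even for polynomial coefficients. (Polynomial expressions are also of interest as bosonic Hamiltonians; see \cite{FSBL} for a recent approach to their indices via block Jacobi matrices.)

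We will answer three questions about this class.

\medskip\noindent{\bf Qn.1)}\ Which pairs $(n_+,n_-)$ occur?

\smallskip
There is exactly one further constraint.

\begin{thm}\label{thm:range}
Let $n\ge2$. A pair of integers $(n_+,n_-)$ is the pair of deficiency indices of a symmetric expression of order $n$ with Hardy coefficients if and only if it satisfies \eqref{eq:classical} and
\begin{equation}\label{eq:new}
\boxed{\ |n_+-n_-|\ \le\ n-\max(n_+,n_-).\ }
\end{equation}
Each such pair is attained by an expression whose coefficients are polynomials of degree at most two.
\end{thm}

The inequality \eqref{eq:new} sharpens the last condition in \eqref{eq:classical}. It is new information as soon as $n\ge5$, since it excludes the pair $(n-1,n-3)$. For large $n$ it excludes about half of the pairs \eqref{eq:classical}. It also shows how large the order has to be in Gilbert's theorem, within this class.

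\begin{cor}\label{cor:diff}
The largest value of $|n_+-n_-|$ for symmetric expressions of order $n\ge2$ with Hardy coefficients, or with polynomial coefficients, is $\lfloor (n+1)/4\rfloor$.
\end{cor}

We stress that Theorem \ref{thm:range} does not decide the conjecture for unrestricted coefficients. It shows that the pairs violating \eqref{eq:new} cannot be realised with coefficients in any Hardy field.

\medskip\noindent{\bf Qn.2)}\ How can the indices be read off from the equation $My=0$?

\smallskip
Let $H$ be a maximal Hardy field containing the real and imaginary parts of the coefficients, and put $K=H[i]$. By a theorem of Aschenbrenner, van den Dries and van der Hoeven \cite{ADH24}, the equation $My=0$ has a basis of solutions $\exp(i\int\xi_j)$ with $\xi_j\in K$. They can be chosen so that no difference $\xi_j-\xi_l$ with $j\ne l$ is integrable at infinity (Prop.~\ref{prop:basis}). We call $\xi_1,\dots,\xi_n$ the \emph{exponents} of $M$.

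Now let $\psi=\exp(i\int\xi_0)$, with $\xi_0\in K$, be any germ that is not square-integrable. Put
$$r=|\psi|^2,\qquad B=\{\xi\in K:\xi-\xi_0=O(r)\},\qquad c=|p_n|\prod_{j=1}^n\max(r,|\xi_j-\xi_0|).$$
We call $B$ a \emph{slow disc} if $1/c$ is bounded and $\int^\infty r/c=\infty$. A \emph{cluster} is a maximal non-empty set of the form $S=\{j:\xi_j\in B\}$ with $B$ a slow disc. Distinct clusters are disjoint. The \emph{sign} $\eps(S)$ of a cluster is $0$ if $|S|$ is even. If $|S|$ is odd it is
\begin{equation}\label{eq:sign}
\eps(S)=\lim_{x\to\infty}\frac{\pi_S}{|\pi_S|},\qquad \pi_S=p_n\prod_{j\notin S}(\xi_l-\xi_j)\quad\text{for any }l\in S,
\end{equation}
and we will see that this limit is $\pm1$.

\begin{thm}\label{thm:formula}
Let $M$ be symmetric of order $n$ with Hardy coefficients. Let $\nu$ be the number of indices $j$ that lie in no cluster and for which $\exp(i\int\xi_j)$ is not square-integrable. Then
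\begin{equation}\label{eq:formula}
n-n_\pm\ =\ \nu+\sum_{\text{\rm clusters }S}\frac{|S|\mp\eps(S)}{2}.
\end{equation}
If $n\ge2$ then every cluster has at least two elements.
\end{thm}

The last sentence explains \eqref{eq:new}: an odd cluster has at least three elements, so it cannot lower one index without lowering the other.

\medskip\noindent{\bf Qn.3)}\ What can the essential spectrum be?

\smallskip
Let $\sigma_e(M)$ be the set of $\lambda\in\R$ for which no inequality $\|y\|\le\text{const}\,\|(M-\lambda)y\|$ holds on $C_c^\infty(0,\infty)$. If $n_+=n_-$ this is the essential spectrum of each self-adjoint realisation. For $\psi$ as above, the substitution $y=\psi u$, $dt=|\psi|^2dx$ is unitary, and it turns $M$ into an expression $\sum q_mD_t^m$. We call a non-constant polynomial $R$ a \emph{limit symbol} of $M$ if, for some $\psi$, the $q_m$ converge to the coefficients of $R$. Limit symbols are real.

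\begin{thm}\label{thm:spec}
If $M$ is symmetric with Hardy coefficients then $\sigma_e(M)$ is the union of the sets $R(\R)$ over all limit symbols $R$ of $M$. Consequently it is empty, a closed half-line, a union of two opposite closed half-lines, or $\R$.
\end{thm}

Results of this shape are classical for asymptotically constant coefficients, and they were extended to large families of power coefficients by Schultze \cite{Sch}. The statement is in the spirit of the method of limit operators \cite{RRS}.

\subsection{Layout of the paper}
Section \ref{sn:setting} constructs the exponents and shows that their Wronskians are asymptotic to Vandermonde determinants. This lets us treat a differential operator much like a polynomial over a valued field. Section \ref{sn:count} counts square-integrable solutions, first in a single slow disc and then in general, and proves Theorem \ref{thm:formula}. Theorem \ref{thm:range} is deduced in \S\ref{sn:range}, and Theorem \ref{thm:spec} is proved in \S\ref{sn:spec}. The last section lists some further questions.

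\section{General setting}\label{sn:setting}

\subsection{Hardy fields}
By Zorn's lemma any Hardy field lies in a maximal one. We fix a maximal Hardy field $H$ and put $K=H[i]$. Two results will be quoted.

\begin{thm}\label{thm:quoted}
a) {\rm(\cite{Ros})} The field $H$ is real closed. It contains every real $C^1$ germ $g$ that satisfies an equation $g'=F(g)$ with $F\in H[Y]$.

b) {\rm(\cite{ADH24}, with \cite[\S14.5]{ADH17})} Every non-constant differential polynomial in one indeterminate with coefficients in $K$ has a zero in $K$.
\end{thm}

By a), $H$ contains $\R$ and is closed under primitives and exponentials, and under roots and logarithms of positive elements. Part b) is a consequence of the main theorem of \cite{ADH24}, that maximal Hardy fields are $H$-closed. It is used only in Prop.~\ref{prop:basis}. Each germ in $K$ is of class $C^m$ near infinity for every $m$, and each of our arguments involves finitely many derivatives.

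The elements of $H$ are eventually monotone and of constant sign, so $H$ is an ordered field. Thus if $f\in K$ then $|f|\in H$, and either $f$ converges in $\C$ or $|f|\to\infty$. Write $f\preceq g$ if $f=O(g)$, and $f\prec g$ if $f=o(g)$. Write $f\asymp g$ if $f\preceq g\preceq f$, and $f\sim g$ if $f/g\to1$. For $f,g\in K$ with $g\neq0$, either $f\prec g$ or $g\preceq f$. Put $f^\dagger=f'/f$, and let $I\subset K$ be the set of germs that are absolutely integrable at infinity. Then
\begin{equation}\label{eq:basic}
f\preceq1\ \Rightarrow\ f'\in I,\qquad f\asymp1\ \Rightarrow\ f^\dagger\in I,\qquad f\in I,\ g\notin I\ \Rightarrow\ f\prec g.
\end{equation}

\begin{lem}\label{lem:dagger}
Let $u,v\in K\setminus I$.

a) If $v\preceq u$ then $(v/u)^\dagger\prec u$.

b) If $u-v\notin I$ then $(v/u)^\dagger\prec u-v$.
\end{lem}
\begin{proof}
a) Put $w=v/u\preceq1$. If $u\preceq w^\dagger$ then $v=uw\preceq w'\in I$, a contradiction.

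b) By symmetry we may assume $v\preceq u$. If $v\prec u$ then $u-v\sim u$ and a) applies. If $v\asymp u$ then $(v/u)^\dagger\in I$, and we conclude by \eqref{eq:basic}.
\end{proof}

\subsection{Exponents}
For $\xi\in K$ let $e_\xi=\exp(i\int\xi)$, which is defined up to a non-zero constant factor. We call it an \emph{exponential} with \emph{exponent} $\xi$. Thus $De_\xi=\xi e_\xi$ and $|e_\xi|\in H$. If $f\in K^\times$ then $fe_\xi$ is an exponential with exponent $\xi-if^\dagger$.

We say that $\xi$ is \emph{large} if $e_\xi$ is not square-integrable at infinity. This depends only on $\xi$ modulo $I$. A list $\xi_1,\dots,\xi_m$ is \emph{separated} if $\xi_j-\xi_l\notin I$ for all $j\ne l$.

\begin{prop}\label{prop:basis}
Any operator $A\in K[D]$ of order $n$ has a basis of solutions $e_{\xi_1},\dots,e_{\xi_n}$ with $\xi_1,\dots,\xi_n\in K$ separated.
\end{prop}
\begin{proof}
We first find a basis of exponentials, by induction on $n$. The expression $A(e_\xi)/e_\xi$ is a non-constant differential polynomial in $\xi$, so it has a zero $\xi_1\in K$. Then $A=A_1(D-\xi_1)$ with $A_1\in K[D]$. For each $e_\eta$ in a basis of exponential solutions of $A_1$, choose $f\in K$ with $Df+(\eta-\xi_1)f=1$. Then $f\ne0$ and $(D-\xi_1)(fe_\eta)=e_\eta$. These germs $fe_\eta$, together with $e_{\xi_1}$, form a basis of solutions of $A$.

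Next we claim that $e_\xi\in K$ if $\xi\in I$. Put $\phi(x)=-\int_x^\infty\re\xi$. The germ $g=\tan(\phi/2)$ satisfies $g'=\frac12(\re\xi)(1+g^2)$, so it lies in $H$. Hence $e^{i\phi}=(1+ig)/(1-ig)\in K$, and the claim follows as $|e_\xi|\in H$.

Now group the basis into classes modulo $K^\times$. By the claim, exponents from different classes do not differ by an element of $I$. The span of one class has the form $Fe_\xi$, where $F\subset K$ is a finite-dimensional complex vector space. Such a space has a basis $f_1\prec\cdots\prec f_m$. Indeed, if $f$ is an element of maximal size in some basis, then $h\mapsto\lim h/f$ is a non-zero linear form on $F$, and we apply induction to its kernel. For $j<l$ we have $f_j/f_l\to0$, so $(f_j/f_l)^\dagger\notin I$. Replacing each class by the germs $f_je_\xi$ gives the required basis.
\end{proof}

\begin{lem}\label{lem:L2}
Let $\xi_1,\dots,\xi_m$ be separated and let $y=\sum\gamma_je_{\xi_j}$ with all $\gamma_j\in\C^\times$. If some $\xi_j$ is large then $y$ is not square-integrable.
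\end{lem}
\begin{proof}
Let $g=\max|e_{\xi_j}|\in H$, so that $g^2\notin I$, and let $J=\{j:|e_{\xi_j}|\asymp g\}$. Then
$$y/g=\sum_{j\in J}\beta_je^{i\phi_j}+o(1),\qquad \beta_j\in\C^\times,\quad \phi_j'=\re\xi_j.$$
For $j\ne l$ in $J$ we have $\im(\xi_j-\xi_l)=-|e_{\xi_j}/e_{\xi_l}|^\dagger\in I$, so $\theta_{jl}=\phi_j'-\phi_l'\notin I$. Let $w\notin I$ be the smallest of the germs $g^2$ and $|\theta_{jl}|$, and put $\rho=w/\int w$. Then $\rho\notin I$ and $\rho\prec w$. Since $\rho/\theta_{jl}$ is bounded and has integrable derivative, integration by parts shows that $\int^x\rho\,e^{i(\phi_j-\phi_l)}$ is bounded. Hence
$$\int^x\rho\,|y/g|^2\ \sim\ \Bigl(\sum_{j\in J}|\beta_j|^2\Bigr)\int^x\rho\ \longrightarrow\ \infty.$$
As $\rho\le g^2$ near infinity, $y$ is not square-integrable.
\end{proof}

Thus the square-integrable solutions of $A$ are spanned by those $e_{\xi_j}$ for which $\xi_j$ is not large.

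\subsection{Wronskians and duality}
Write $W(y_1,\dots,y_m)=\det(D^{l-1}y_j)$.

\begin{lem}\label{lem:wronskian}
If $\xi_1,\dots,\xi_m$ are separated and $y_j=e_{\xi_j}$, then $W(y_1,\dots,y_m)/(y_1\cdots y_m)$ lies in $K$, and
$$\frac{W(y_1,\dots,y_m)}{y_1\cdots y_m}\ \sim\ \prod_{j<l}(\xi_l-\xi_j).$$
\end{lem}
\begin{proof}
Put $u_j=\xi_j-\xi_1$, so that $(D-\xi_1)y_j=u_jy_j$. Replacing $D^l$ by $D^{l-1}(D-\xi_1)$ for each $l\ge1$ does not change the determinant. Therefore
$$W(y_1,\dots,y_m)=y_1\,W(u_2y_2,\dots,u_my_m).$$
The exponents of $u_ly_l$ and $u_jy_j$ differ by $(u_l-u_j)-i(u_l/u_j)^\dagger$. This is asymptotic to $u_l-u_j=\xi_l-\xi_j$ by Lemma \ref{lem:dagger}b). In particular the new exponents are separated, and the result follows by induction.
\end{proof}

Let $A=a_nD^n+\cdots+a_0\in K[D]$ have the basis $y_j=e_{\xi_j}$ of Prop.~\ref{prop:basis}. We have $Ay=a_nW(y_1,\dots,y_n,y)/W(y_1,\dots,y_n)$, so the lemma gives
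\begin{equation}\label{eq:symbol}
\frac{A(e_\xi)}{e_\xi}\ \sim\ a_n\prod_{j=1}^n(\xi-\xi_j)\qquad\text{whenever }\xi-\xi_j\notin I\text{ for all }j.
\end{equation}
In particular the exponent of any exponential solution is congruent modulo $I$ to some $\xi_j$. Thus the $\xi_j$ are determined by $A$, up to order and modulo $I$, and we call them the \emph{exponents of $A$}.

We recall the method of variation of constants (see \cite[Ch.~3]{CL}). The \emph{Cauchy kernel} $G(x,s)$ of $A$ is the solution in $x$ whose derivatives $D^mG$ at $x=s$ vanish for $m<n-1$ and equal $1/a_n(s)$ for $m=n-1$. Then $y=i\int^xG(x,s)f(s)\,ds$ solves $Ay=f$. Write
\begin{equation}\label{eq:cauchy}
G(x,s)=\sum_{j=1}^n y_j(x)\,\overline{z_j(s)}.
\end{equation}
The $z_j$ form a basis of solutions of $A^+$, the \emph{dual basis}, and the Cauchy kernel of $A^+$ is $\sum z_j(x)\overline{y_j(s)}$.

\begin{lem}\label{lem:dual}
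We have $y_j\bar z_j=1/\Delta_j$, where $\Delta_j\in K$ and $\Delta_j\asymp a_n\prod_{l\ne j}(\xi_j-\xi_l)$. The $z_j$ are exponentials, and their exponents
$$\xi_j^*=\bar\xi_j+i\,\overline{\Delta_j^\dagger}$$
are separated. Thus the $\xi_j^*$ are the exponents of $A^+$.
\end{lem}
\begin{proof}
By Cramer's rule $\bar z_j=\pm W_j/(a_nW)$, where $W$ is the Wronskian of the basis and $W_j$ is the Wronskian with $y_j$ left out. Lemma \ref{lem:wronskian} gives the first statement, and the formula for $\xi_j^*$ follows. For $j\ne l$ the quotient $\Delta_j/\Delta_l$ is the product of a germ $\asymp1$ and of the germs $(\xi_j-\xi_m)/(\xi_l-\xi_m)$ with $m\ne j,l$. By \eqref{eq:basic} and Lemma \ref{lem:dagger}b), $(\Delta_j/\Delta_l)^\dagger\prec\xi_j-\xi_l$. Hence $\xi_j^*-\xi_l^*\sim\bar\xi_j-\bar\xi_l\notin I$.
\end{proof}

\subsection{The Lagrange form}
The material in this subsection is classical. If $M=\sum p_mD^m$ is symmetric, put
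\begin{equation}\label{eq:lagrange}
[y,z]=\sum_{m=1}^n\sum_{b=0}^{m-1}(D^{m-1-b}y)\,\overline{D^b(\bar p_mz)}.
\end{equation}
Then $[y,z]'=i(My\cdot\bar z-y\cdot\overline{Mz})$. At each point $x$ this gives a Hermitian form $[\ ,\ ]_x$ on jets of order $n-1$.

\begin{lem}\label{lem:weyl}
Let $V$ be a vector space of solutions of $My=\pm iy$. Suppose that for all large $x$ the form $\mp[\ ,\ ]_x$ has at most $m$ positive eigenvalues on $V$. Then the square-integrable elements of $V$ have codimension at most $m$.
\end{lem}
\begin{proof}
Let $U$ be a complement to the square-integrable elements. For $y\in U$ we have $\mp[y,y]'=2|y|^2$. So $\mp[y,y]_x$ increases to $+\infty$ at each point of the unit sphere of $U$. By compactness the form is positive definite on $U$ for large $x$.
\end{proof}

Suppose $(h_{ab})_{0\le a,b<k}$ is a Hermitian matrix with $h_{ab}=0$ for $a+b\ge k$ and $h_{ab}=h\in\R^\times$ for $a+b=k-1$. Put $\eps=0$ if $k$ is even and $\eps=\operatorname{sgn}h$ if $k$ is odd. Shrinking the other entries to zero does not change the determinant. Hence the matrix has
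\begin{equation}\label{eq:inertia}
\tfrac12(k+\eps)\text{ positive and }\tfrac12(k-\eps)\text{ negative eigenvalues.}
\end{equation}
The form \eqref{eq:lagrange} has this shape, with $k=n$ and $h=p_n$. So Lemma \ref{lem:weyl} gives the first two conditions in \eqref{eq:classical}.

\section{Counting square-integrable solutions}\label{sn:count}

\subsection{Discs and frames}
For $\xi_0\in K$ and a positive germ $r\in H\setminus I$, define the closed and open discs
$$B(\xi_0,r)=\{\xi\in K:\xi-\xi_0\preceq r\},\qquad B^\circ(\xi_0,r)=\{\xi\in K:\xi-\xi_0\prec r\}.$$
Each is a union of cosets of $I$, any of its points may serve as its centre, and any two discs are nested or disjoint. So the subsets that discs cut out of the set of exponents of an operator form a tree. Such trees of orders of contact are familiar for plane curves \cite{KL}, and, under the name of fission trees, for the exponential factors of meromorphic connections \cite{BDR}. Here the radius is allowed to go all the way down to the threshold of integrability.

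The \emph{size} of $A=a_nD^n+\cdots+a_0$ on $B=B(\xi_0,r)$ is
\begin{equation}\label{eq:size}
c=|a_n|\prod_{j=1}^n\max(r,|\xi_j-\xi_0|),
\end{equation}
where the $\xi_j$ are the exponents of $A$. Up to $\asymp$ it depends only on $A$ and $B$.

\begin{defn}
A \emph{frame} is an exponential $\psi=e_{\xi_0}$ with $\xi_0$ large. Its disc is $B(\xi_0,r)$, where $r=|\psi|^2$. A closed disc is \emph{unitary} if it is the disc of some frame.
\end{defn}

Given a frame, put $t=\int r$ and $D_t=r^{-1}D$. Then $t\to\infty$, and $u\mapsto\psi u$ is an isometry from $L^2(dt)$ to $L^2(dx)$ near infinity. Write
$$A^\psi=\psi^{-1}A\,\psi=\sum_{m=0}^nq_mD_t^m,\qquad q_m\in K.$$
If $A$ is symmetric then $A^\psi$ is symmetric in the variable $t$.

By \eqref{eq:basic}, $f\preceq1$ implies $D_tf\prec1$. So the operators $\sum f_mD_t^m$ with bounded coefficients in $K$ form a ring $\cR$, and taking the limits of the coefficients is a ring homomorphism $\lim\colon\cR\to\C[\zeta]$. The next result is a version of the theorems of Poincar\'e and Perron in which the order may drop in the limit.

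\begin{prop}\label{prop:reduction}
Let $\psi$ be a frame whose disc $B=B(\xi_0,r)$ contains exactly $k$ exponents of $A$. For these exponents put $\zeta_j=\lim(\xi_j-\xi_0)/r\in\C$, and let
$$\gamma=a_nr^k\prod_{\xi_j\notin B}(\xi_0-\xi_j).$$
Then $\gamma\asymp c$, the operator $\gamma^{-1}A^\psi$ lies in $\cR$, and
$$\lim\gamma^{-1}A^\psi=\prod_{\xi_j\in B}(\zeta-\zeta_j).$$
In particular $c\asymp\max|q_m|$.
\end{prop}
\begin{proof}
It is clear from \eqref{eq:size} that $\gamma\asymp c$. Let $\zeta\in\C$ be different from all the $\zeta_j$ and put $\xi=\xi_0+r\zeta$. Then $e_\xi=\psi e^{i\zeta t}$, and $\xi-\xi_j\succeq r$ for all $j$. By \eqref{eq:symbol},
$$\sum_mq_m\zeta^m\ =\ \frac{A(e_\xi)}{e_\xi}\ \sim\ a_n\prod_{j=1}^n(\xi_0+r\zeta-\xi_j)\ \sim\ \gamma\prod_{\xi_j\in B}(\zeta-\zeta_j).$$
Interpolating at $n+1$ values of $\zeta$ shows that the $q_m/\gamma$ have the stated limits.
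\end{proof}

Thus if $f\in K^\times$ and $f^{-1}A^\psi$ lies in $\cR$ with non-zero limit, then $f\asymp c$. Moreover the multiplicity of $\zeta$ as a root of this limit is the number of exponents of $A$ in $B^\circ(\xi_0+r\zeta,r)$.

We will often apply the proposition to right factors of $A$. If $J$ is a set of indices, the monic operator with kernel spanned by the $y_j$, $j\in J$, is a quotient of Wronskians. So it lies in $K[D]$, and its exponents are the $\xi_j$ with $j\in J$.

Every large exponent comes with a preferred frame.

\begin{lem}\label{lem:cell}
If $\xi$ is large then there is a frame $\psi=e_{\xi_0}$ such that $\xi=\xi_0-ir/2$, where $r=|\psi|^2$. The open disc $C(\xi)=B^\circ(\xi,r)$ consists of large elements, and it contains no unitary disc.
\end{lem}
\begin{proof}
Let $F\in H$ be a primitive of $|e_\xi|^2$, so that $F\to\infty$. Put $\psi=e_\xi F^{-1/2}$. Then $r=F^\dagger\notin I$, we may take $t=\log F$, and $e_\xi=\psi e^{t/2}$. This proves the first claim. If $\eta\in C(\xi)$ then $|e_\eta/\psi|=e^{t/2+o(t)}$, so $\eta$ is large. On the other hand the disc of any frame $\psi_1$, with variable $t_1$, contains the exponent of the square-integrable germ $\psi_1e^{-t_1}$.
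\end{proof}

\subsection{Slow discs}
From now on $M$ is a symmetric expression with coefficients in $K$. As in the introduction, a unitary disc of radius $r$ is \emph{slow} if the size $c$ of $M$ on it satisfies
$$c\succeq1\qquad\text{and}\qquad r/c\notin I.$$

\begin{lem}\label{lem:enlarge}
Let $\psi=e_{\xi_0}$ be a frame with disc $B=B(\xi_0,r)$.

a) If $r_1\in H$ is positive and $r_1\succeq r$, then $B(\xi_0,r_1)$ is the disc of a frame whose exponent lies in $B^\circ(\xi_0,r_1)$.

b) If the size of $M$ on $B$ is $\preceq1$, then $B$ lies in a slow disc on which the size is $\asymp1$.

c) Suppose $n\ge2$. If $B$ is slow and contains exactly one exponent of $M$, then it lies in a slow disc containing at least two.
\end{lem}
\begin{proof}
a) Take the frame $(r_1/r)^{1/2}\psi$ and use Lemma \ref{lem:dagger}a).

b) Any unitary disc of size $\asymp1$ is slow, so we may assume that the size is $\prec1$. As a function of the radius, \eqref{eq:size} is non-decreasing, unbounded, continuous and piecewise monomial on the positive elements of $H$. Since $H$ is real closed, it takes the value $1$ at some $r_1\ge r$. Now use a).

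c) Suppose $\xi_1\in B$ and put $r_1=\min_{j\ne1}|\xi_j-\xi_1|$. The disc $B(\xi_1,r_1)$ contains $B$ and a second exponent. It is unitary by a), and the size $c_1$ of $M$ on it satisfies
$$c_1/r_1\ \asymp\ p_n\prod_{j\ne1}(\xi_j-\xi_1)\ \asymp\ c/r.$$
So $c_1\succeq c\succeq1$ and $r_1/c_1\notin I$.
\end{proof}

\subsection{A single slow disc}
Let $B=B(\xi_0,r)$ be a slow disc with frame $\psi$, and let $c$ be the size of $M$ on it. Lemma \ref{lem:dagger}a), applied to $r$ and $r/c$, gives
\begin{equation}\label{eq:flat}
c^\dagger\prec r,\qquad\text{and hence}\qquad f\preceq c\ \Rightarrow\ D_tf\prec c.
\end{equation}
Write $M^\psi=\sum q_mD_t^m$ and put
$$R=\lim c^{-1}M^\psi=\sum_m\rho_m\zeta^m.$$
Since $M^\psi$ is symmetric, $q_m-\bar q_m$ is a combination of derivatives of the $\bar q_l$. By \eqref{eq:flat} it follows that $R$ is real. By Prop.~\ref{prop:reduction} its degree $k$ is the number of exponents of $M$ in $B$, and its leading coefficient is $\rho_k=\lim\gamma/c$. Put $\eps=0$ if $k$ is even and $\eps=\operatorname{sgn}\rho_k$ if $k$ is odd. If $\xi_l\in B$ and $\xi_j\notin B$ then $\xi_0-\xi_j\sim\xi_l-\xi_j$, so this agrees with the sign \eqref{eq:sign}.

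\begin{prop}\label{prop:single}
The disc $B$ contains exactly $k$ exponents of $M\mp i$, and exactly $(k\mp\eps)/2$ of them are large.
\end{prop}
\begin{proof}
The limit of $c^{-1}(M^\psi\mp i)$ is $R\mp i\lim c^{-1}$. As $R$ is real and non-zero, this is a non-zero polynomial of degree $k$. By Prop.~\ref{prop:reduction}, $M\mp i$ has size $\asymp c$ on $B$ and has $k$ exponents there. Let $d_\pm$ be the number of these that are large. It is enough to prove that
\begin{equation}\label{eq:twobounds}
d_\pm\le(k\mp\eps)/2\qquad\text{and}\qquad d_++d_-\ge k.
\end{equation}

\emph{The upper bounds.} Let $V$ be the span of the germs $e_\xi/\psi$, where $e_\xi$ runs over the members of a separated basis for $M\mp i$ with $\xi\in B$. Let $Q\in K[D_t]$ be the monic operator of order $k$ with kernel $V$. Prop.~\ref{prop:reduction}, applied to the corresponding right factor of $M\mp i$, shows that $Q\in\cR$. So for $u\in V$ each derivative $D_t^au$ is a combination of $u,\dots,D_t^{k-1}u$ with bounded coefficients. For large $t$ the values of these $k$ derivatives at $t$ are coordinates on $V$.

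Consider the Lagrange form \eqref{eq:lagrange} of $M^\psi$ in the variable $t$. By \eqref{eq:flat}, the terms in which a derivative falls on a coefficient are negligible compared with $c$. Thus
$$c^{-1}[u,v]=\sum_{0\le a,b<n}\bigl(\rho_{a+b+1}+o(1)\bigr)\,D_t^au\ \overline{D_t^bv},$$
where $\rho_m=0$ for $m>k$. Hence, in the above coordinates, the restriction of $c^{-1}[\ ,\ ]$ to $V$ converges to the matrix $(\rho_{a+b+1})_{0\le a,b<k}$. This matrix is invertible, with inertia \eqref{eq:inertia}. So $\mp[\ ,\ ]$ has $(k\mp\eps)/2$ positive eigenvalues on $V$ for large $t$. The upper bounds now follow from Lemmas \ref{lem:weyl} and \ref{lem:L2}.

\emph{The lower bound.} Let $y_j=e_{\xi_j}$ now be a separated basis for $M-i$, numbered so that $\xi_1,\dots,\xi_k\in B$. Let $z_j$ be the dual basis for $(M-i)^+=M+i$. As $M-i$ has size $\asymp c$ on $B$, Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:Delta}
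\Delta_j\ \asymp\ \frac cr\prod_{l\le k,\ l\ne j}\frac{\xi_j-\xi_l}{r}\qquad(j\le k).
\end{equation}
The factors in the product are bounded. So $y_j\bar z_j=1/\Delta_j\succeq r/c$, which is not integrable. By the Cauchy--Schwarz inequality, at least one of $\xi_j$ and $\xi_j^*$ is large.

It remains to check that $\xi_j^*\in B$ for $j\le k$. By Lemma \ref{lem:dagger}a), each factor in the product in \eqref{eq:Delta} has logarithmic derivative $\prec r$. Together with \eqref{eq:basic} and \eqref{eq:flat} this gives $\Delta_j^\dagger=-r^\dagger+o(r)$. Since $r=\psi\bar\psi$ we have $-ir^\dagger=\xi_0-\bar\xi_0$. Therefore
$$\xi_j^*=\bar\xi_j-ir^\dagger+o(r)=\xi_0+\overline{(\xi_j-\xi_0)}+o(r)\ \in\ B.$$
This proves \eqref{eq:twobounds}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Lemma \ref{lem:L2}, $n-n_\pm$ is the number of large exponents of $M\mp i$. We count separately those that lie in some slow disc and those that do not.

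For each cluster $S$ choose a slow disc $B_S$ that cuts it out. These discs are disjoint, since discs that meet are nested and clusters are maximal. Suppose an exponent $\xi$ of $M\mp i$ lies in a slow disc $B$. By Prop.~\ref{prop:single}, $B$ contains an exponent of $M$, so it meets some $B_S$. If $B\subset B_S$ then $\xi\in B_S$. If $B_S\subset B$ then the two discs contain the same exponents of $M$, by maximality. By Prop.~\ref{prop:single} they then contain the same exponents of $M\mp i$, and again $\xi\in B_S$. So the number of large exponents of $M\mp i$ that lie in slow discs is $\sum_S(|S|\mp\eps(S))/2$.

Now let $\xi$ be a large exponent of one of the three operators $M$, $M-i$, $M+i$, and suppose that it lies in no slow disc. Let $\psi$ and $C(\xi)$ be as in Lemma \ref{lem:cell}. By Lemma \ref{lem:enlarge}b) the size $c$ of $M$ on the disc of $\psi$ satisfies $c\succ1$. Thus $\lim c^{-1}(M^\psi-\lambda)$ is a non-zero polynomial independent of $\lambda\in\C$. By Prop.~\ref{prop:reduction} the three operators have the same number of exponents in $C(\xi)$, namely the multiplicity of the root $-i/2$. All of them are large. Moreover $C(\xi)$ meets no slow disc: it is not contained in one by the choice of $\xi$, and it does not contain one by Lemma \ref{lem:cell}.

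The maximal members of this finite family of discs $C(\xi)$ are disjoint. They contain precisely those large exponents of the three operators that lie in no slow disc. So each of the three operators has the same number of such exponents, and for $M$ this number is $\nu$. This proves \eqref{eq:formula}. The last assertion of the theorem is Lemma \ref{lem:enlarge}c).
\end{proof}

\begin{eg}
Let $M=D^2-x^{2a}$ near infinity, with $a>0$. The exponents are asymptotic to $\pm x^a$, and the two exponential solutions have modulus $\asymp x^{-a/2}$. The smallest disc containing both exponents has $r=x^a$ and $c\asymp x^{2a}$. If $a\le1$ it is slow, so there is one cluster of two elements and $n_\pm=1$. If $a>1$ there is no cluster and $\nu=0$, so $n_\pm=2$. This is the usual dividing line between the limit-point and limit-circle cases.
\end{eg}

\section{The range of the deficiency indices}\label{sn:range}

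Let $n\ge2$ and put $\delta_\pm=n-n_\pm$. Write $a=\max(\delta_+,\delta_-)$ and $b=\min(\delta_+,\delta_-)$. Then \eqref{eq:classical} and \eqref{eq:new} together are equivalent to
\begin{equation}\label{eq:ab}
0\le b\le a\le2b,\qquad 2a\le n+1,\qquad a+b\le n.
\end{equation}

\subsection{Necessity}
The last two conditions in \eqref{eq:ab} follow from Lemma \ref{lem:weyl} and \eqref{eq:inertia}. In the formula \eqref{eq:formula}, the term $\nu$ and the even clusters contribute equally to $\delta_+$ and $\delta_-$. A cluster with $2m+1$ elements contributes $m$ to one of them and $m+1$ to the other. Here $m\ge1$ by Theorem \ref{thm:formula}, so $m+1\le2m$. Summing the contributions gives $a\le2b$.

\subsection{Realisations}
One simple family gives all the pairs \eqref{eq:ab}. Put $X=x+1$. Let $P$ be a monic polynomial of degree $n$ whose roots are all real, with multiplicities at most three, and define
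$$M_P=X\,P(D)\,X.$$
This is symmetric, its coefficients are polynomials of degree at most two, and its leading coefficient $X^2$ does not vanish on $[0,\infty)$.

\begin{prop}\label{prop:examples}
Suppose $P$ has $s$ double roots, and has $s_\pm$ triple roots $\alpha$ with $\pm P'''(\alpha)>0$. Then $M_P$ has
$$\delta_+=s+s_++2s_-,\qquad \delta_-=s+2s_++s_-.$$
\end{prop}
\begin{proof}
A root $\alpha$ of multiplicity $k$ gives the solutions $X^{j-1}e^{i\alpha x}$ of $M_Py=0$, for $0\le j<k$. Their exponents are $\alpha-i(j-1)/X$, and the resulting list of $n$ exponents is separated.

A closed disc containing exponents from two different roots has $r\succeq1$ and $c\asymp X^2r^n$. A closed disc containing only the exponent of a simple root has $c\asymp X^2r$. In both cases $r/c\preceq X^{-2}$, so the disc is not slow. Thus the simple roots lie in no cluster. Their solutions $X^{-1}e^{i\alpha x}$ are square-integrable.

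If $\alpha$ has multiplicity $k\in\{2,3\}$, take the frame $\psi=X^{-1/k}e^{i\alpha x}$. Its disc has radius $r=X^{-2/k}$ and contains exactly the $k$ exponents attached to $\alpha$. The size is $c\asymp X^2r^k=1$, so the disc is slow. Hence these $k$ exponents form a cluster, and $\nu=0$. For this cluster $\pi_S\sim X^2P^{(k)}(\alpha)/k!$, so if $k=3$ its sign is that of $P'''(\alpha)$. Now apply \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
It remains to realise a given pair $(a,b)$ satisfying \eqref{eq:ab}. Put $d=a-b$, so that $0\le d\le b$. We choose $P$ with $d$ triple roots, $b-d$ double roots and $n-a-b$ simple roots, which gives degree $n$. Since $2a\le n+1$ there are at least $d-1$ simple roots. Place one simple root between each two consecutive triple roots, and put all the remaining roots to the left of the triple roots.

The roots to the right of any triple root $\alpha$ then have even total multiplicity, so $P'''(\alpha)>0$. Prop.~\ref{prop:examples} gives $(\delta_+,\delta_-)=(b,a)$ for $M_P$, and so $(\delta_+,\delta_-)=(a,b)$ for $-M_P$.
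\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
If $d=a-b$ then $d\le b$, so $4d\le2a\le n+1$. Conversely if $d=\lfloor(n+1)/4\rfloor$ then $(a,b)=(2d,d)$ satisfies \eqref{eq:ab}.
\end{proof}

\begin{eg}
The expression $X(D+1)D^3X$ has indices $(3,2)$, the phenomenon discovered by McLeod. The expression
$$X\,(D+1)^3D\,(D-1)^3X$$
has order seven and indices $(5,3)$. No expression of lower order with Hardy coefficients has indices that differ by two.
\end{eg}

\begin{remark}
The results also apply to weighted equations $My=\lambda wy$ in $L^2(w\,dx)$, where $w$ is smooth, positive and has its germ in $H$. It suffices to replace $M$ by $w^{-1/2}Mw^{-1/2}$.
\end{remark}

\section{The essential spectrum}\label{sn:spec}

A limit symbol arises from a frame on whose disc $M$ has size $\asymp1$. This disc is slow, so the symbol is real. To prove Theorem \ref{thm:spec} we split the Cauchy kernel along the tree of exponents.

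\begin{lem}\label{lem:kernel}
Let $A=M-\lambda$ with $\lambda\in\R$, and suppose that $A$ has size $\succeq1$ on every unitary disc. Let $y_j$ be any separated basis of exponential solutions, with dual basis $z_j$, all continued as solutions to $[0,\infty)$. Put $J=\{j:y_j\notin L^2\}$. Then $z_j\in L^2$ for $j\in J$, and the operator
$$f\ \longmapsto\ \sum_{j\in J}y_j(x)\int_x^\infty\overline{z_j(s)}f(s)\,ds$$
is bounded on $L^2[0,\infty)$.
\end{lem}
\begin{proof}
The maximal discs among the $C(\xi_j)$, $j\in J$, partition the large exponents of $A$. So it is enough to treat the set $E$ of indices whose exponents lie in one such disc. Put $k=|E|$. Let $\psi$ be the corresponding frame from Lemma \ref{lem:cell}, let $c\succeq1$ be the size of $A$ on its disc, and let $q_n$ be the leading coefficient of $A^\psi$. With $u_j=y_j/\psi$ and $v_j=z_j/\psi$, the Cauchy kernel of $A^\psi$ is $G(t,\tau)=\sum_ju_j(t)\overline{v_j(\tau)}$. Let $G_E$ be the part of this sum with $j\in E$.

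Let $Q_1,Q_2\in K[D_t]$ be the monic operators whose kernels are spanned by the $u_j$ with $j\in E$ and with $j\notin E$ respectively. Put $N=(q_n/c)Q_2$. By Prop.~\ref{prop:reduction}, both $Q_1$ and $N$ lie in $\cR$, and
$$\lim Q_1=(\zeta+i/2)^k,\qquad (\lim N)(-i/2)\ne0.$$
Dividing each $D_t^aN$ on the right by $Q_1$ in $\cR$, we obtain a matrix $\Phi$ of bounded germs in $K$ such that
$$(D_t^aNu)_{a<k}=\Phi\cdot(D_t^au)_{a<k}\qquad\text{for all }u\in\ker Q_1.$$
Up to transposition, the limit of $\Phi$ is the matrix of multiplication by $\lim N$ on $\C[\zeta]/(\zeta+i/2)^k$. This is invertible, so $\Phi^{-1}$ is bounded near infinity.

Now fix a large $\tau$ and take $u=G_E(\cdot,\tau)\in\ker Q_1$. Then $Nu=NG(\cdot,\tau)$. The operator $N$ has order $n-k$ and leading coefficient $q_n/c$. So by the definition of the Cauchy kernel, the value of $(D_t^aNu)_{a<k}$ at $t=\tau$ is $(0,\dots,0,1/c)$. Hence the value of $(D_t^au)_{a<k}$ at $t=\tau$ is bounded independently of $\tau$.

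The equation $Q_1u=0$ is equivalent to a first order system $dU/dt=\Lambda(t)U$, where $\Lambda$ converges to a matrix whose only eigenvalue is $1/2$. By Gronwall's inequality there is therefore a $t_0$ such that
$$|G_E(t,\tau)|\le\text{const}\cdot e^{-(\tau-t)/4}\qquad\text{for }t_0\le t\le\tau.$$
The $u_j$ are linearly independent, so each $\bar v_j$ with $j\in E$ is a linear combination of finitely many functions $G_E(t,\cdot)$. Thus $z_j\in L^2$. Finally, on the half-line $t\ge t_0$ our operator is bounded by Young's inequality, and on the remaining compact interval it is bounded because $z_j\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Suppose first that $\lambda=R(\zeta)$, where $\zeta\in\R$ and $R=\lim M^\psi$ is a limit symbol. Choose a non-zero $\chi\in C_c^\infty(\R)$ and put $u=e^{i\zeta t}\chi((t-T)/\ell)$. As $T\to\infty$, the ratio $\|(M^\psi-\lambda)u\|/\|u\|$ tends to $\|(R(D_t)-\lambda)u\|/\|u\|=O(1/\ell)$. For large $T$ the function $\psi u$ is of class $C^n$ with compact support, so it can be approximated in $C^n$ by test functions. Letting $\ell\to\infty$ shows that $\lambda\in\sigma_e(M)$.

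Conversely, suppose that $\lambda\in\R$ lies in none of the sets $R(\R)$, and put $A=M-\lambda$. We claim that $A$ has size $\succeq1$ on every unitary disc $B(\xi_0,r)$. If not, apply Lemma \ref{lem:enlarge}a),b) to the symmetric expression $A$. This gives a larger disc $B(\xi_0,r_1)$ on which the size is $\asymp1$, with a frame $\psi_1$ whose exponent lies in $B^\circ(\xi_0,r_1)$. Since the size has gone from $\prec1$ to $\asymp1$, \eqref{eq:size} shows that some exponent of $A$ lies in $B^\circ(\xi_0,r_1)$. By Prop.~\ref{prop:reduction}, $\lim A^{\psi_1}$ is a non-zero polynomial vanishing at $0$. So $\lim M^{\psi_1}$ is a limit symbol taking the value $\lambda$ at $0$. This contradiction proves the claim.

Choose $y_j,z_j$ as in Lemma \ref{lem:kernel}. The sets $J_1=\{j:y_j\notin L^2\}$ and $J_2=\{j:z_j\notin L^2\}$ are disjoint by that lemma. Let $J_3$ be the set of remaining indices. Let $y\in C_c^\infty(0,\infty)$ and put $f=Ay$. Then $\int_0^\infty\bar z_jf=0$ for all $j$, so variation of constants gives
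$$-iy(x)=-\sum_{j\in J_1}y_j(x)\int_x^\infty\bar z_jf\ +\ \sum_{j\in J_2}y_j(x)\int_0^x\bar z_jf\ +\ \sum_{j\in J_3}y_j(x)\int_0^x\bar z_jf.$$
The first sum is a bounded operator applied to $f$, by Lemma \ref{lem:kernel}. By Lemma \ref{lem:dual} we may also apply Lemma \ref{lem:kernel} to the basis $z_j$ of $A^+=A$, whose dual basis is $y_j$. The second sum is the adjoint of the resulting operator. The third sum has a Hilbert--Schmidt kernel. Thus $\|y\|\le\text{const}\,\|Ay\|$ and $\lambda\notin\sigma_e(M)$.

Finally, each set $R(\R)$ is a half-line or $\R$, and $\sigma_e(M)$ is closed. This gives the last statement of the theorem.
\end{proof}

\begin{eg}
A bounded gap does occur. Take $M_P$ with $P(\zeta)=\zeta(\zeta^2-1)^2$. The only slow discs of size $\asymp1$ that contain an exponent are $B(\pm1,1/X)$. In the frames $X^{-1/2}e^{\pm ix}$, Prop.~\ref{prop:reduction} gives the limit symbols $\pm(4\zeta^2+1)$. Changing the frame of a given disc only changes the limit symbol by a real affine substitution. Hence $\sigma_e(M_P)=\R\setminus(-1,1)$.
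\end{eg}

\section{Outlook}

We end with three questions that are not treated here.

1) How far beyond Hardy fields does \eqref{eq:new} remain true? A first test case is that of coefficients which are polynomials in $x$, $\sin x$ and $\cos x$. There resonances can couple exponents that are far apart in the tree.

2) What is the range of the deficiency indices on the whole line, for symmetric polynomials in $x$ and $D$ of a given total degree? This is the natural question for the bosonic Hamiltonians of \cite{FSBL}. The trees at $+\infty$ and $-\infty$ are then related by analytic continuation, and the real zeros of the leading coefficient contribute as well.

3) Is there a version of Theorem \ref{thm:formula} for difference operators, or for expressions with matrix coefficients? In the matrix case clusters with one element should be allowed, as direct sums of first order expressions show, and one would like to bound their number in terms of the size of the matrices.

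\end{document}
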